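\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Lower Bounds for Dynamic Balancing of $\ell_1$ Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any and Grinberg showed that any sequence in the unit ball of a
\(d\)-dimensional normed space can be signed so that all partial sums have norm
at most \(2d-1\). Their argument is online and keeps boundedly many vectors
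unsigned. Swanepoel asked for the best constant, for which the known lower
bound was \(d\). We prove that the B\'ar\'any--Grinberg bound is optimal, up to
an additive \(1\), among all online algorithms with a finite buffer: however
large the buffer is, no deterministic algorithm guarantees less than \(2d-2\) in
\(\ell_1^d\). When the whole sequence is known in advance, the bound \(d\) is
correct for \(d\le2\). We show that it fails for every \(d\ge3\), and that the
constant of \(\ell_1^d\) is at least \(d+c\log d\) for an absolute \(c>0\). The
first proof uses one coordinate to test the means of nested dyadic walks. The
second amplifies an explicit sequence of seventeen vectors in \(\ell_1^3\).
\end{abstract}

\begin{keyword}
\(\ell_1\)-norm \sep vector balancing \sep sign-sequence constant \sep online algorithm
\MSC[2020] 52A40 \sep 11K38 \sep 68W27
\end{keyword}
\end{frontmatter}

\section{Introduction}

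Let \(v_1,\dots,v_n\) lie in the unit ball of a \(d\)-dimensional normed space
\(X\). For signs \(\eps_1,\dots,\eps_n\in\{-1,1\}\), put
\(S_k=\sum_{t\le k}\eps_tv_t\). The \emph{sign-sequence constant} \(E(X)\) is
the least \(R\) such that every finite sequence admits signs with
\(\|S_k\|\le R\) for all \(k\). B\'ar\'any and Grinberg \cite{BG} proved that
the last sum alone can be made at most \(d\), and that \(E(X)\le2d-1\); see also
\cite{Barany}. The unit vector basis gives \(E(\ell_1^d)\ge d\).

Swanepoel \cite{Swanepoel} raised a problem about each of these two bounds. The
first is whether parity improves \(d\) to \(d-1\) for unit vectors. Zhao and Li
recently proved this for \(\ell_1^d\) \cite{ZL1}, and they also proved the
Euclidean analogue \cite{ZL2}. The second problem is to locate the best dynamic
constant between \(d\) and \(2d-1\); Swanepoel observed that an online method
for it must use a buffer. Lund and Magazinov \cite{LM} showed that the answer
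in the plane is \(2\), the lower end of the range. For Euclidean space the
order \(\sqrt d\) was recently announced in \cite{OpenAI}. For general norms we
know of no lower bound exceeding \(d\), with or without a buffer.

An \emph{algorithm with buffer \(m\)} receives the vectors one at a time. After
each arrival it may irrevocably sign any of the vectors received so far, and it
must leave at most \(m\) of them unsigned. It signs the rest when the sequence
ends. Partial sums are always taken in the order of arrival. (In the related
game of Peng and Yan \cite{PY}, one sums only the vectors already signed.) Let
\(E_m(X)\) be the infimum of all \(R\) such that some deterministic algorithm
with buffer \(m\) guarantees \(\max_k\|S_k\|\le R\) on every finite sequence.
The B\'ar\'any--Grinberg argument gives \(E_m(X)\le2d-1\) for \(m\ge d-1\). We
show that enlarging the buffer saves at most \(1\) in \(\ell_1^d\).

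\begin{theorem}\label{thm:buffer}
Let \(d\ge2\). For every integer \(m\ge d-1\),
\begin{equation}\label{eq:buffer}
2d-2\le E_m(\ell_1^d)\le 2d-1.
\end{equation}
\end{theorem}

The buffer may depend arbitrarily on \(d\), and there is no restriction on
running time or memory. In particular, the factor \(2\) cannot be removed by any
rounding procedure that reads the sequence in order and keeps boundedly many
signs undecided. Our second result allows the signs to depend on the whole
sequence.

\begin{theorem}\label{thm:offline}
For every \(d\ge3\),
\begin{equation}\label{eq:offline}
E(\ell_1^d)\ge d+\frac1{48}
\left\lfloor\log_{14}\left(\frac{13d}{3}+1\right)\right\rfloor .
\end{equation}
\end{theorem}

Thus the Lund--Magazinov bound \(d\) fails in every dimension above two, and no
bound of the form \(d+O(1)\) is possible. The latter conclusion persists for
unit vectors and partial sums of a prescribed parity
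(Corollary~\ref{cor:parity}), so the parity theorem of \cite{ZL1} has no dynamic
version. Theorem~\ref{thm:offline} does not determine \(E(\ell_1^d)\). Without
the buffer restriction, even the limit of \(E(\ell_1^d)/d\) remains unknown.

For Theorem~\ref{thm:buffer}, we nest steps of lengths close to
\(1,\frac12,\frac14,\dots\) in each of \(d-1\) coordinates. If the even and odd
phases at every scale have nearly the same mean, then each coordinate is forced
out to nearly \(2\). The remaining coordinate records bets on all differences of
means at once. The betting rule is the quadratic one familiar from calibrated
forecasting \cite{FV}, and a finite buffer hides too few signs to defeat it.
For Theorem~\ref{thm:offline}, we perturb the basis of \(\ell_1^3\) so that most
signs are forced; forced signs also underlie the planar Euclidean example in
\cite{LM}. Copies of this example are then arranged along a tree, in the spirit
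of the tree lower bounds in \cite{BJMSS}.

We recall the upper bound in Section~\ref{sec:rounding}, and prove
Theorem~\ref{thm:buffer} in Sections~\ref{sec:dyadic} and~\ref{sec:bets}.
Section~\ref{sec:three} contains the three-dimensional example, and
Section~\ref{sec:nesting} its amplification.

\section{Rounding with a buffer}\label{sec:rounding}

Throughout, \(z(i)\) is the \(i\)-th coordinate of \(z\), and
\(e_1,e_2,\dots\) is the unit vector basis. A \emph{word} is a finite sequence
of vectors, called its \emph{letters}. Juxtaposition denotes concatenation, and
\(W^N\) is the concatenation of \(N\) copies of \(W\).

The next statement is the B\'ar\'any--Grinberg bound. We include the argument
in order to exhibit the buffer.

\begin{proposition}[\cite{BG,Barany}]\label{prop:upper}
Every \(d\)-dimensional normed space satisfies \(E_{d-1}(X)\le2d-1\).
\end{proposition}

\begin{proof}
After \(k\) arrivals we keep \(x\in[-1,1]^k\) with \(\sum_{t\le k}x_tv_t=0\),
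such that \(F=\{t:|x_t|<1\}\) has at most \(d\) elements. Every \(t\notin F\)
has received the sign \(\eps_t=x_t\). If \(F\ne\emptyset\), one index
\(a\in F\), the \emph{leader}, has also been signed, and \(\eps_ax_a\ge0\).
Hence at most \(d-1\) vectors are unsigned.

A new vector enters with coefficient \(0\). If now \(|F|=d+1\), choose a nonzero
\(b\) supported on \(F\) with \(\sum_tb_tv_t=0\) and \(\eps_ab_a\ge0\). Move
\(x\) in the direction \(b\) until some coordinate in \(F\) reaches \(\pm1\),
and sign all such coordinates accordingly. The leader can only reach
\(\eps_a\). If \(F\) is nonempty and has no leader, choose one and give it a
sign nearest to its coefficient.

Whatever signs are assigned later, the data at time \(k\) give
\(S_k=\sum_{t\in F}(\eps_t-x_t)v_t\). The leader contributes at most \(1\) to
the norm, and every other term at most \(2\).
\end{proof}

\section{Dyadic words and equal means}\label{sec:dyadic}

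Fix \(d\ge2\), an integer \(K\ge1\), and \(0<\lambda<1\). Put \(H=(d-1)K\), and
let \(N_1,\dots,N_H\) be positive integers. For \(1\le i\le d-1\) and
\(1\le j\le K\), we say that the \emph{level} \(\ell=(i-1)K+j\) belongs to
coordinate \(i\), and we set
\[
a_\ell=\lambda\,2^{\,j-K}e_i\in\R^{d-1}.
\]
Let \(W_{H+1}\) be the empty word, and define
\begin{equation}\label{eq:words}
W_\ell=(a_\ell W_{\ell+1})^{2N_\ell}\qquad(1\le\ell\le H).
\end{equation}
Thus, within one coordinate, the longer steps are repeated more often. Write
\(W_1=(u_1,\dots,u_n)\).

A \emph{node of level \(\ell\)} is one of the copies of \(W_\ell\) in \(W_1\)
produced by \eqref{eq:words}. There are
\[
M_\ell=\prod_{k<\ell}2N_k
\]
such nodes. A node \(\nu\) of level \(\ell\le H\) has \emph{children}
\(\nu_1,\dots,\nu_{2N_\ell}\), its copies of \(W_{\ell+1}\) in their natural
order. Nodes of level \(H+1\) are \emph{leaves}. Each leaf directly follows its
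own letter \(u_t=a_H\), and we identify it with the time \(t\). All nodes of one
level have the same number of leaves among their descendants; the only leaf of
a leaf is itself.

Given signs, put \(Z_t=\sum_{r\le t}\eps_ru_r\), and let \(\mu_i(\nu)\) be the
average of \(Z_t(i)\) over the leaves \(t\) of \(\nu\). If the level
\(\ell\le H\) of \(\nu\) belongs to coordinate \(i\), define
\begin{equation}\label{eq:D}
D_{\nu,p}=\mu_i(\nu_{2p})-\mu_i(\nu_{2p-1})\quad(1\le p\le N_\ell),
\qquad
D_\nu=\frac1{N_\ell}\sum_{p=1}^{N_\ell}D_{\nu,p}.
\end{equation}
The node \(\nu\) consists of \(N_\ell\) consecutive copies of
\((a_\ell W_{\ell+1})^2\). Let \(I_{\nu,p}\) be the interval of times occupied
by the \(p\)-th copy.

\begin{lemma}[Locality]\label{lem:local}
There are numbers \(c_{\nu,t}\in[-1,1]\), independent of the signs, such that
\[
D_{\nu,p}=\sum_{t\in I_{\nu,p}}c_{\nu,t}\,\eps_t .
\]
\end{lemma}

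\begin{proof}
Let \(f_q(t)\) be the proportion of the leaves of \(\nu_q\) that are at least
\(t\). The coefficient of \(\eps_t\) in \(D_{\nu,p}\) is
\(u_t(i)\bigl(f_{2p}(t)-f_{2p-1}(t)\bigr)\), which lies in \([-1,1]\). Both
proportions equal \(1\) before \(I_{\nu,p}\) and \(0\) after it.
\end{proof}

\begin{lemma}[Equal means force a large sum]\label{lem:means}
Suppose that \(|D_\nu|\le\rho\) for every node \(\nu\) of level at most \(H\).
Then there is a time \(t\) such that
\begin{equation}\label{eq:range}
|Z_t(i)|\ge\lambda\bigl(2-2^{1-K}\bigr)-\frac{K\rho}2
\qquad\text{for all }1\le i\le d-1.
\end{equation}
\end{lemma}

\begin{proof}
For \(1\le j\le K+1\), put
\[
h_j=\sum_{q=j}^K\Bigl(\lambda2^{\,q-K}-\frac\rho2\Bigr),
\]
so that \(h_{K+1}=0\) and \(h_1\) is the right side of \eqref{eq:range}. Fix
\(i\). We claim that every node \(\nu\) of level \((i-1)K+j\) satisfies
\begin{equation}\label{eq:claim}
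\max_tZ_t(i)\ge\mu_i(\nu)+h_j,\qquad
\min_tZ_t(i)\le\mu_i(\nu)-h_j,
\end{equation}
where \(t\) runs over the leaves of \(\nu\). This is trivial for \(j=K+1\), and
we proceed by downward induction.

Let \(j\le K\) and \(s=\lambda2^{\,j-K}\). Let \(A^{\mathrm o}\) and
\(\mu^{\mathrm o}\) be the maximum and the average of \(Z_t(i)\) over the leaves
of the odd-numbered children of \(\nu\). Define \(A^{\mathrm e}\) and
\(\mu^{\mathrm e}\) in the same way from the even-numbered children. Then
\[
\mu_i(\nu)=\tfrac12(\mu^{\mathrm o}+\mu^{\mathrm e}),\qquad
\mu^{\mathrm e}-\mu^{\mathrm o}=D_\nu ,
\]
so both averages are at least \(\mu_i(\nu)-\rho/2\). Some odd-numbered child has
mean at least \(\mu^{\mathrm o}\), and some even-numbered child has mean at
least \(\mu^{\mathrm e}\). The induction hypothesis gives
\[
\min\{A^{\mathrm o},A^{\mathrm e}\}\ge\mu_i(\nu)-\frac\rho2+h_{j+1}.
\]

Every letter inside a child has its \(i\)-th coordinate in \(2s\Z\). The letter
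between two consecutive children changes \(Z_t(i)\) by \(\pm s\). Therefore
\(A^{\mathrm e}-A^{\mathrm o}\in s+2s\Z\), and
\[
\max\{A^{\mathrm o},A^{\mathrm e}\}
\ge\min\{A^{\mathrm o},A^{\mathrm e}\}+s\ge\mu_i(\nu)+h_j .
\]
Negating all signs gives the second inequality in \eqref{eq:claim}.

By \eqref{eq:claim}, every node of level \((i-1)K+1\) has a leaf \(t\) with
\(|Z_t(i)|\ge h_1\). Let \(\nu'\) be the node of level \(iK+1\) containing this
leaf. The letters of \(\nu'\) vanish in coordinates \(1,\dots,i\), so these
coordinates of \(Z\) are the same at all leaves of \(\nu'\). Start with the root
and \(i=1\), pass to \(\nu'\), and repeat for \(i=2,\dots,d-1\). The last node
is a leaf satisfying \eqref{eq:range}.
\end{proof}

\section{Testing all means in one coordinate}\label{sec:bets}

Fix an algorithm with buffer \(m\), the parameters \(K\) and \(\lambda\) above,
and \(\rho>0\). Put \(B=4d\) and \(C=(m+1)B^2\). Choose positive numbers
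\(\delta_\ell\) and positive integers \(N_\ell\), in the order
\(\delta_1,N_1,\delta_2,N_2,\dots,\delta_H,N_H\), so that
\begin{equation}\label{eq:parameters}
\delta_\ell\le\frac{1-\lambda}{BH},\qquad
\delta_\ell M_\ell C\le\frac1H,\qquad
\delta_\ell N_\ell\rho^2\ge2(2d+1).
\end{equation}
This is possible because \(M_\ell\) depends only on \(N_1,\dots,N_{\ell-1}\).

We present the vectors \(v_t=(u_t,w_t)\in\R^{d-1}\times\R\), where
\((u_1,\dots,u_n)=W_1\) and the numbers \(w_t\) are chosen as follows. Let
\(\nu\) be a node of level \(\ell=\ell(\nu)\le H\). Just before the first vector
of \(I_{\nu,p}\) is presented, consider the indices \(q<p\) for which all
vectors in \(I_{\nu,q}\) have already been signed. By Lemma~\ref{lem:local},
their values \(D_{\nu,q}\) are determined. Let \(Q_{\nu,p}\) consist of those
among them with \(|D_{\nu,q}|\le B\), and put
\begin{equation}\label{eq:bet}
b_{\nu,p}=\frac1{N_\ell}\sum_{q\in Q_{\nu,p}}D_{\nu,q}.
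\end{equation}
Finally, set
\begin{equation}\label{eq:last}
w_t=\sum_{(\nu,p):\ t\in I_{\nu,p}}\delta_{\ell(\nu)}\,b_{\nu,p}\,c_{\nu,t}.
\end{equation}
Every term is known when \(v_t\) has to be presented. Each level contributes at
most one term, and \(|b_{\nu,p}|\le B\). Hence \(|w_t|\le1-\lambda\) by
\eqref{eq:parameters}, and \(\|v_t\|_1\le1\).

From now on the signs are the final output of the algorithm. The next lemma says
that the bets at one node lose at most a constant, and that they win an amount
linear in \(N_\ell\) when the two means differ.

\begin{lemma}[Gain at a node]\label{lem:gain}
Let \(\nu\) have level \(\ell\le H\), and suppose that \(|D_{\nu,p}|\le B\) for
all \(p\). Then
\[
\sum_{p=1}^{N_\ell}b_{\nu,p}D_{\nu,p}\ge\frac12N_\ell D_\nu^2-C.
\]
\end{lemma}

\begin{proof}
Write \(N=N_\ell\). The intervals \(I_{\nu,q}\) are disjoint, and at most \(m\)
vectors are unsigned when \(b_{\nu,p}\) is chosen. Thus \(Q_{\nu,p}\) omits at
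most \(m\) of the indices \(q<p\). Each omitted product
\(D_{\nu,q}D_{\nu,p}\) is at most \(B^2\), so
\[
\begin{aligned}
\sum_pb_{\nu,p}D_{\nu,p}
&\ge\frac1N\sum_{q<p}D_{\nu,q}D_{\nu,p}-mB^2\\
&=\frac1{2N}\Bigl(N^2D_\nu^2-\sum_pD_{\nu,p}^2\Bigr)-mB^2
\ge\frac12ND_\nu^2-\Bigl(m+\frac12\Bigr)B^2 .
\end{aligned}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buffer}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, run the
algorithm on the sequence just constructed. We may assume that every coordinate
of every partial sum has absolute value at most \(2d\). Then
\(|D_{\nu,p}|\le B\) for all \(\nu\) and \(p\).

By \eqref{eq:last} and Lemma~\ref{lem:local}, the last coordinate of the full
sum is
\[
S_n(d)=\sum_{t=1}^n\eps_tw_t
=\sum_\nu\delta_{\ell(\nu)}\sum_pb_{\nu,p}D_{\nu,p},
\]
where \(\nu\) runs over all nodes of level at most \(H\). Apply
Lemma~\ref{lem:gain} and the second inequality in \eqref{eq:parameters}:
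\[
2d\ge\frac12\sum_\nu\delta_{\ell(\nu)}N_{\ell(\nu)}D_\nu^2
-\sum_{\ell=1}^H\delta_\ell M_\ell C
\ge\frac12\sum_\nu\delta_{\ell(\nu)}N_{\ell(\nu)}D_\nu^2-1 .
\]
All terms of the last sum are nonnegative. The third inequality in
\eqref{eq:parameters} therefore gives \(|D_\nu|\le\rho\) for every node. By
Lemma~\ref{lem:means}, some partial sum satisfies
\[
\|S_t\|_1\ge\|Z_t\|_1
\ge(d-1)\Bigl(\lambda\bigl(2-2^{1-K}\bigr)-\frac{K\rho}2\Bigr).
\]
Taking \(\lambda\) close to \(1\), then \(K\) large, and then \(\rho\) small
brings the right side arbitrarily close to \(2d-2\). This proves
\eqref{eq:buffer}.
\end{proof}

\begin{remark}[What the algorithm may know]
The length of the sequence and its first \(d-1\) coordinates do not depend on
the algorithm, so they may be announced in advance. The proof also applies to
every run of a randomized algorithm, provided that the vectors may depend on
the signs already assigned. Since \eqref{eq:range} is a coordinatewise
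estimate, it gives \(E_m(\ell_p^d)\ge2(d-1)^{1/p}\) for \(1\le p<\infty\) as
well. The buffer is essential in Lemma~\ref{lem:gain}: with the whole sequence
known, a gain at one node could be cancelled by a loss at another.
\end{remark}

\section{An example in dimension three}\label{sec:three}

We now drop the buffer restriction. Put \(\theta=1/48\), and consider the
following vectors \(q_r\in\R^3\) and indices \(i_r\):
\[
\begin{array}{lll@{\qquad\qquad}lll}
q_1=(-1,-1,1),&&& q_5=(6,0,-6),&&i_5=1,\\
q_2=(1,-3,2),&&& q_6=(6,0,6),&&i_6=1,\\
q_3=(\tfrac12,\tfrac12,0),&&i_3=2,& q_7=(0,12,-12),&&i_7=2,\\
q_4=(1,0,0),&&i_4=1,& q_8=(0,12,12),&&i_8=2.
\end{array}
\]
The word \(G\) consists of eight \emph{moves}. For \(r=1,2\), move \(r\) is the
single letter \(\theta q_r\). For \(3\le r\le8\), it is the pair of letters
\[
e_{i_r}-\theta q_r,\qquad e_{i_r}.
\]
Thus \(G\) has fourteen letters. They lie in the unit ball of \(\ell_1^3\),
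because \(\theta\|q_r\|_1\le1\) for all \(r\), and
\(q_r(i_r)\ge\sum_{i\ne i_r}|q_r(i)|\) for \(r\ge3\).

The norms of \(q_1,\dots,q_4\) add up to \(11\). Moreover,
\(\|q_5\|_1=\|q_5\pm q_6\|_1=12\) and \(\|q_7\|_1=\|q_7\pm q_8\|_1=24\). Hence
\begin{equation}\label{eq:sizes}
\|\pm q_1\pm\dots\pm q_r\|_1\le
\begin{cases}
11,&r\le4,\\
23,&r\le6,\\
47,&r\le8.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:three}
Start at any \(s^0\in\{-1,1\}^3\) and add the letters of \(G\) with arbitrary
signs. Then one of the fourteen points reached has \(\ell_1\)-norm at least
\(3+\theta\).
\end{proposition}

Placing \(e_1,e_2,e_3\) before \(G\) gives seventeen vectors showing that
\(E(\ell_1^3)\ge3+1/48\). To prove the proposition, assume for the rest of this
section that
\begin{equation}\label{eq:H}
\text{all fourteen points have norm smaller than }3+\theta .
\end{equation}
Negating \(s^0\) and all signs if necessary, we may also assume that
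\(s^0(3)=1\).

\begin{lemma}[Linearization]\label{lem:linear}
The point reached after move \(r\) can be written as \(s^r-\theta y^r\), with
\(s^r\in\{-1,1\}^3\) and \(y^0=0\), according to the following rules. For
\(r=1,2\), we have \(s^r=s^0\) and \(y^r=y^{r-1}\pm q_r\). For \(r\ge3\), the
vectors \(s^r\) and \(s^{r-1}\) agree outside coordinate \(i_r\), and
\begin{equation}\label{eq:update}
y^r=y^{r-1}-s^{r-1}(i_r)\,q_r .
\end{equation}
Moreover,
\begin{equation}\label{eq:slack}
\ip{s^r}{y^r}>-1\qquad(1\le r\le8).
\end{equation}
\end{lemma}

\begin{proof}
The first two moves are immediate. Let \(r\ge3\), and abbreviate
\(s=s^{r-1}\), \(y=y^{r-1}\), \(i=i_r\), and \(\sigma=s(i)\). If the first
letter of move \(r\) received the sign \(\sigma\), the resulting point would be
\(z=s+\sigma e_i-\theta(y+\sigma q_r)\). By \eqref{eq:sizes},
\[
\|z\|_1\ge\ip sz\ge4-47\theta=3+\theta,
\]
which violates \eqref{eq:H}. This letter therefore receives the sign
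\(-\sigma\), and the point becomes \(s-\sigma e_i-\theta(y-\sigma q_r)\). Taking
\(s^r(i)\) to be the sign of the second letter gives \eqref{eq:update}.
Finally,
\[
3+\theta>\|s^r-\theta y^r\|_1\ge\ip{s^r}{s^r-\theta y^r}
=3-\theta\ip{s^r}{y^r},
\]
which is \eqref{eq:slack}.
\end{proof}

No move changes the third sign, so \(s^r(3)=1\) for all \(r\). The last four
moves determine the other two signs after move \(4\).

\begin{lemma}[Forced signs]\label{lem:forced}
We have \(s^4=(1,1,1)\).
\end{lemma}

\begin{proof}
Suppose that \(s^4(1)=-1\), so that \(y^5=y^4+q_5\). If \(s^5(1)=-1\), then
\eqref{eq:sizes} gives \(\ip{s^5}{y^5}\le11-12\). If \(s^5(1)=1\), then
\(y^6=y^4+q_5-q_6=y^4-12e_3\), and \(\ip{s^6}{y^6}\le11-12\). Both cases
contradict \eqref{eq:slack}.

Suppose next that \(s^4(2)=-1\). Then \(s^6(2)=-1\) and \(y^7=y^6+q_7\). If
\(s^7(2)=-1\), then \(\ip{s^7}{y^7}\le23-24\). If \(s^7(2)=1\), then
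\(y^8=y^6-24e_3\), and \(\ip{s^8}{y^8}\le23-24\). Again \eqref{eq:slack} fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Write \(s^0=(a,b,1)\). By Lemmas~\ref{lem:linear} and~\ref{lem:forced}, we have
\(s^1=s^2=(a,b,1)\), \(s^3=(a,1,1)\), and \(s^4=(1,1,1)\). For some
\(c,c'\in\{-1,1\}\),
\[
y^1=cq_1,\qquad y^2=y^1+c'q_2,\qquad y^3=y^2-bq_3,\qquad y^4=y^3-aq_4 .
\]
In particular,
\[
\ip{s^1}{y^1}=c(1-a-b),\qquad \ip{s^4}{y^4}=-c-a-b .
\]

If \(a+b=2\), the second quantity is at most \(-1\). If \(a+b=0\), the two
quantities are \(c\) and \(-c\), and one of them is \(-1\). By
\eqref{eq:slack}, only \(a=b=-1\) remains. Now \(\ip{s^1}{y^1}=3c\) forces
\(c=1\), and then \(\ip{s^2}{y^2}=3+4c'\) forces \(c'=1\). Consequently
\[
\ip{s^3}{y^3}=\ip{(-1,1,1)}{q_1+q_2+q_3}=1-2+0=-1 .
\]
This contradicts \eqref{eq:slack}, so \eqref{eq:H} cannot hold.
\end{proof}

\section{Nesting and the logarithmic excess}\label{sec:nesting}

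Proposition~\ref{prop:three} needs a starting point in \(\{-1,1\}^3\), so the
same three coordinates cannot simply be used again. We give each use its own
coordinates. Those already used will still contribute nearly \(1\) each,
through a word that works from every starting point.

Let \(U\) be a word whose letters are supported on a set \(I\) of coordinates.
We say that \(U\) \emph{forces \(\alpha\) on \(I\) from \(z\)} if, starting at
\(z\) and adding the letters with arbitrary signs, one always reaches after some
letter a point \(z'\) with \(\sum_{i\in I}|z'(i)|\ge\alpha\). This property
depends only on the coordinates of \(z\) in \(I\). Let \(U*V\) be the word
obtained by inserting a copy of \(V\) after every letter of \(U\).

\begin{lemma}[Nesting]\label{lem:nesting}
Let \(U\) and \(V\) be supported on disjoint sets \(I\) and \(J\). If \(U\)
forces \(\alpha\) on \(I\) from \(z\), and \(V\) forces \(\beta\) on \(J\) from
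every point, then \(U*V\) forces \(\alpha+\beta\) on \(I\cup J\) from \(z\).
\end{lemma}

\begin{proof}
The coordinates in \(I\) are moved only by the letters of \(U\), so they
contribute at least \(\alpha\) after one of these letters. They stay fixed
during the next copy of \(V\), in which the coordinates in \(J\) reach
\(\beta\).
\end{proof}

\begin{lemma}[Arbitrary starting points]\label{lem:plain}
For every nonempty finite set \(J\) of coordinates and every \(0<\eta<1\), there
is a word \(P_J\) in the unit ball of \(\ell_1\), supported on \(J\), that
forces \(|J|-\eta\) on \(J\) from every point.
\end{lemma}

\begin{proof}
Put \(\delta=\eta/|J|\). By Lemma~\ref{lem:nesting}, it is enough to force
\(1-\delta\) on a single coordinate from every point. Take \(N\) repetitions of
the two steps \(1,\,1-\delta\), where \((N-1)\delta\ge2\), and let
\(z_1,\dots,z_{2N}\) be the points reached.

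Suppose that \(|z_k|<1-\delta\) for all \(k\). If steps \(k\) and \(k+1\) had
the same sign for some \(k\ge2\), then \(|z_{k+1}-z_{k-1}|=2-\delta\), which is
impossible. Thus the signs alternate from the second step on. It follows that
\(z_2,z_4,\dots,z_{2N}\) is an arithmetic progression with difference
\(\pm\delta\). Hence \(|z_{2N}-z_2|\ge2\), a contradiction.
\end{proof}

Define \(d_1=3\) and \(d_{k+1}=14d_k+3\), so that \(d_k=3(14^k-1)/13\).

\begin{proposition}[Amplification]\label{prop:tree}
For every \(k\ge1\) and \(0<\eta<1\), there is a word in the unit ball of
\(\ell_1^{d_k}\) that forces \(d_k+k\theta-\eta\) on all \(d_k\) coordinates
from every point of \(\{-1,1\}^{d_k}\).
\end{proposition}

\begin{proof}
The case \(k=1\) is Proposition~\ref{prop:three}. Assume the statement for
\(k\). Partition \(d_{k+1}\) coordinates into a set \(I\) of size \(3\) and sets
\(J_1,\dots,J_{14}\) of size \(d_k\). Let \(g_1,\dots,g_{14}\) be the letters of
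\(G\), placed on \(I\). Let \(U_t\) be the word given by the induction
hypothesis with error \(\eta/2\), placed on \(J_t\). Put
\[
V_1=U_1,\qquad V_t=U_t*P_{J_1\cup\dots\cup J_{t-1}}\quad(2\le t\le14),
\]
where the words from Lemma~\ref{lem:plain} also have error \(\eta/2\). We claim
that
\[
g_1V_1\,g_2V_2\cdots g_{14}V_{14}
\]
has the required property.

Start at a point of \(\{-1,1\}^{d_{k+1}}\) and fix arbitrary signs. By
Proposition~\ref{prop:three}, there is a \(t\) such that the coordinates in
\(I\) contribute at least \(3+\theta\) after \(g_t\). They do not move during
\(V_t\). When \(V_t\) begins, no letter has yet touched
\(J_t\cup\dots\cup J_{14}\), so all these coordinates still equal \(\pm1\). By
the induction hypothesis and Lemma~\ref{lem:nesting}, the set
\(J_1\cup\dots\cup J_t\) contributes at least \(td_k+k\theta-\eta\) at some
moment of \(V_t\). At that moment the remaining sets \(J_r\) contribute exactly
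\((14-t)d_k\). The norm is therefore at least
\[
3+\theta+14d_k+k\theta-\eta=d_{k+1}+(k+1)\theta-\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let \(k=\lfloor\log_{14}(13d/3+1)\rfloor\). Then \(k\ge1\) and \(d_k\le d\).
Begin with \(e_1,\dots,e_d\), whose signed sum lies in \(\{-1,1\}^d\). Continue
with the word of Proposition~\ref{prop:tree} on the first \(d_k\) coordinates.
The other coordinates keep absolute value \(1\), so every signing has a partial
sum of norm at least \(d+k\theta-\eta\). Letting \(\eta\to0\) gives
\eqref{eq:offline}.
\end{proof}

For unit vectors in a normed plane, Swanepoel \cite{Swanepoel} kept all even
partial sums within \(2\). Neither restriction restores a bound \(d+O(1)\) in
high dimension.

\begin{corollary}[Unit vectors and parity]\label{cor:parity}
For every \(T>0\) and all sufficiently large \(d\), there is a sequence of unit
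vectors in \(\ell_1^d\) such that every signing has both an even and an odd
index \(k\) with \(\|S_k\|_1\ge d+T\).
\end{corollary}

\begin{proof}
For large \(d\), Theorem~\ref{thm:offline} gives a sequence \((v_t)\) in the
unit ball of \(\ell_1^{d-1}\) such that every signing has a partial sum of norm
at least \(d+T+1\). Replace \(v_t\) by the unit vector
\((v_t,\,1-\|v_t\|_1)\in\ell_1^d\). This does not decrease the norm of any
partial sum. If \(\|S_k\|_1\ge d+T+1\), then \(k\ge2\) and
\(\|S_{k-1}\|_1\ge d+T\).
\end{proof}

\begin{remark}[The remaining gap]
The construction in Proposition~\ref{prop:tree} gains only a logarithm because
each copy of \(G\) needs three unused coordinates. A word in the unit ball of
some \(\ell_1^r\) forcing a value greater than \(r\) from every starting point
would give \(E(\ell_1^d)\ge(1+c)d\) for large \(d\), by
Lemma~\ref{lem:nesting}. We do not know whether such a word exists. On the other
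side, Theorem~\ref{thm:buffer} shows that a general upper bound below \(2d-2\)
requires a method that leaves unboundedly many signs undecided.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BJMSS}
N.~Bansal, H.~Jiang, R.~Meka, S.~Singla, and M.~Sinha.
Prefix discrepancy, smoothed analysis, and combinatorial vector balancing.
In \emph{13th Innovations in Theoretical Computer Science Conference (ITCS)}, 2022.

\bibitem{Barany}
I.~B\'ar\'any.
On the power of linear dependencies.
In \emph{Building Bridges}, Bolyai Soc. Math. Stud. 19, pages 31--45. Springer, 2008.

\bibitem{BG}
I.~B\'ar\'any and V.~S. Grinberg.
On some combinatorial questions in finite-dimensional spaces.
\emph{Linear Algebra Appl.}, 41:1--9, 1981.

\bibitem{FV}
D.~P. Foster and R.~V. Vohra.
Asymptotic calibration.
\emph{Biometrika}, 85:379--390, 1998.

\bibitem{LM}
B.~Lund and A.~Magazinov.
The sign-sequence constant of the plane.
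arXiv:1510.04536, 2015.

\bibitem{OpenAI}
OpenAI.
The Euclidean Steinitz--Bergstr\"om theorem.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PY}
H.~Peng and C.~H. Yan.
Balancing game with a buffer.
\emph{Adv. in Appl. Math.}, 21:193--204, 1998.

\bibitem{Swanepoel}
K.~J. Swanepoel.
Balancing unit vectors.
\emph{J. Combin. Theory Ser. A}, 89:105--112, 2000.

\bibitem{ZL1}
C.~Zhao and M.~Li.
Parity balancing of \(\ell_1\) unit vectors.
arXiv:2611.38749, 2026.

\bibitem{ZL2}
C.~Zhao and M.~Li.
A sharp parity bound for signed sums of Euclidean unit vectors.
arXiv:2611.40315, 2026.

\end{thebibliography}

\end{document}
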